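\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{Ordering Concentration with Reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two elliptically contoured distributions differ only in their scatter matrices, one of which is invariant under a reflection group. When does the invariant one give more probability to every set that is decreasing in the group's majorization order? For normal distributions, Eaton and Perlman showed that the Loewner order suffices. Perlman (1992) extended this to all elliptical distributions in the plane and left higher dimensions open. This paper proves the extension in every dimension for every irreducible reflection group, which includes ordinary majorization. For unimodal elliptical distributions it proves the extension for every reflection group, and replaces the Loewner order by a weaker determinant condition that is necessary and sufficient. The remaining case, a reducible group with a non-unimodal distribution, is settled only under a balance condition.
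\end{abstract}

\newpage
\section{Introduction}\label{intro}

Estimators are usually compared through their covariance matrices, but the coverage of a confidence region is a probability. A \emph{concentration inequality} converts the first comparison into the second. The best known says that a smaller covariance matrix puts more probability on every centrally symmetric convex set. It is due to Anderson \cite{And} for normal distributions, and to Fefferman, Jodeit and Perlman \cite{FJP} for all elliptically contoured ones.

Many regions of interest are neither convex nor centrally symmetric. They are instead \emph{decreasing} in a majorization order: a region containing an error vector also contains every less dispersed one. Eaton and Perlman \cite{EP91} proved a concentration inequality for such regions under normality, when the order comes from a reflection group that preserves the smaller covariance matrix. Perlman \cite{Per} asked whether normality can be dropped. He showed that it can in two dimensions, and found that the argument of \cite{FJP} does not appear to carry over. This paper studies his question in dimension three and higher. The following example shows the difficulty.

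\begin{example}[Introductory Example]
An experimenter compares four treatments. The error in the estimated contrasts is a vector $y$ in the three-dimensional space $\{y\in\R^4:\sum_i y_i=0\}$. The experimenter is satisfied if no effect is much overestimated or no effect is much underestimated, that is, if $y$ belongs to
\[
C=\{y:\max_i y_i\le a\}\cup\{y:\min_i y_i\ge -a\}.
\]
This union of two tetrahedra is not convex, but it is decreasing in the majorization order. Under a benchmark design, the error has the identity as its scatter matrix.

\textbf{Design I.} Suppose a competing design has a scatter matrix with eigenvalues $(1,2,2)$ and arbitrary eigenvectors. With normal errors, its error is distributed as the benchmark error plus independent noise. A convolution theorem then shows that $C$ becomes less likely. Suppose instead that the benchmark error is uniform on a sphere. The competing error is then uniform on the surface of an ellipsoid, in the affine sense, and it is no longer the benchmark error plus noise. Nor is it a pointwise enlargement of the benchmark error, since a stretch along an arbitrary axis can move a point from outside $C$ into $C$.

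\textbf{Design II.} Suppose the eigenvalues are $(1/2,2,2)$. This design estimates one contrast better than the benchmark does. The Loewner order does not rank the two, so the inequality of \cite{EP91} says nothing even for normal errors.
\end{example}

I begin with unimodal distributions, such as the normal, Student and Cauchy. Theorem \ref{thm:unimodal} shows that, for every reflection group, the concentration inequality holds if and only if certain principal minors of the competing scatter matrix are at least those of the benchmark. For an irreducible group, the only relevant minor is the determinant. The proof deforms the competing ellipsoid by shears perpendicular to the mirrors of the group. The determinant condition turns out to be exactly what keeps this deformation from getting stuck.

Theorem \ref{thm:elliptical} then removes unimodality for irreducible groups. Here the Loewner order is both necessary and sufficient. The proof splits the measure on the surface of the ellipsoid in two. One part is moved straight inward to the benchmark sphere. The other is spread over the solid region between the two surfaces, where Theorem \ref{thm:unimodal} applies.

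\begin{example}[Introductory Example Continued]
The permutations of four treatments act irreducibly on the contrast space. By Theorem \ref{thm:elliptical}, the benchmark gives $C$ at least as much probability as Design I does, for every elliptical error distribution. Since $\tfrac12\cdot2\cdot2\ge1$, Theorem \ref{thm:unimodal} gives the same conclusion for Design II under every unimodal one.
\end{example}

Together, the two theorems answer Perlman's question affirmatively whenever the reflection group is irreducible or the distribution is unimodal. They do not answer it completely. If the group is reducible and the distribution is not unimodal, I prove the inequality only under an additional balance condition (Proposition \ref{prop:balanced}). Section \ref{sec:limits} explains where the argument stops.

\textbf{Outline.} Section \ref{setup} fixes the setting. Sections \ref{sec:unimodal} and \ref{sec:elliptical} treat unimodal and arbitrary elliptical distributions. Section \ref{application} gives two applications, and Section \ref{literature} discusses earlier work. The proofs are in the Appendix.

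\section{The Probabilistic Environment}\label{setup}

Let $G$ be a finite group of orthogonal transformations of $\R^p$ that is generated by reflections. A \emph{root} is a unit vector $\alpha$ such that the reflection in $\alpha^\perp$ belongs to $G$.

\begin{assumption}\label{as:effective}
No nonzero vector is fixed by all elements of $G$.
\end{assumption}

I use the following standard structure \cite{Hum}. There is an orthogonal decomposition $\R^p=V_1\oplus\cdots\oplus V_m$ with $G=G_1\times\cdots\times G_m$. The group $G_j$ is generated by the reflections whose roots lie in $V_j$. It acts irreducibly on $V_j$, where it fixes no nonzero vector, and trivially on the other summands. The group $G$ is \emph{irreducible} if $m=1$.

Let $[m]=\{1,\dots,m\}$. For $S\subseteq[m]$, let $V_S=\bigoplus_{j\in S}V_j$ and let $\Pi_S$ be the orthogonal projection onto $V_S$. For a positive definite matrix $\Sigma$, let $\Sigma_S$ be the restriction of $\Pi_S\Sigma\Pi_S$ to $V_S$, with the convention $\det\Sigma_\emptyset=1$.

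\begin{definition}
Write $x\preceq y$ if $x$ lies in the convex hull of the orbit $\{gy:g\in G\}$. A Borel set $C$ is \textbf{$G$-decreasing} if $y\in C$ and $x\preceq y$ imply $x\in C$.
\end{definition}

Every $G$-invariant convex Borel set is $G$-decreasing, and so are Borel unions of such sets. Three examples are worth keeping in mind.
\begin{enumerate}[(i)]
\item Permutations act irreducibly on $\{y\in\R^k:\sum_iy_i=0\}$. The order is majorization, and the $G$-decreasing sets are those with Schur-concave indicators.
\item Signed permutations act irreducibly on $\R^p$. The order is weak majorization of absolute values.
\item Sign changes act on $\R^p$ with $m=p$. Here $x\preceq y$ means $|x_i|\le|y_i|$ for all $i$.
\end{enumerate}

A random vector $X$ is \emph{spherical} if its law is invariant under all orthogonal maps. Equivalently, $X=R\Theta$, where $\Theta$ is uniform on the unit sphere and $R\ge0$ is independent of $\Theta$. Given $X$ and a positive definite \emph{scatter matrix} $\Sigma$, let $P_\Sigma$ be the law of $\Sigma^{1/2}X$. It is also the law of $AX$ whenever $A$ is a square matrix with $AA^\top=\Sigma$.

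\begin{definition}
A spherical vector $X$ is \textbf{unimodal} if $X$ has the law of $RU$, where $U$ is uniform on the solid unit ball and $R\ge0$ is independent of $U$.
\end{definition}

In particular, $X$ is unimodal whenever it has a density that is a nonincreasing function of $|x|$. The comparison is between an arbitrary scatter matrix $\Sigma$ and a \emph{benchmark} $\Sigma_0$ that respects the symmetry.

\begin{assumption}\label{as:invariant}
$\Sigma_0$ is positive definite, and $g\Sigma_0g^\top=\Sigma_0$ for all $g\in G$.
\end{assumption}

\begin{definition}
The benchmark is \textbf{more concentrated} than $\Sigma$ under $X$ if $P_\Sigma(C)\le P_{\Sigma_0}(C)$ for every $G$-decreasing set $C$.
\end{definition}

In these terms, the question is whether the Loewner condition $\Sigma\ge\Sigma_0$ makes the benchmark more concentrated under every spherical $X$.

\section{Unimodal Distributions}\label{sec:unimodal}

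\begin{theorem}\label{thm:unimodal}
The following statements are equivalent.
\begin{enumerate}[(i)]
\item The benchmark is more concentrated than $\Sigma$ under every unimodal $X$.
\item The benchmark is more concentrated than $\Sigma$ under the standard normal $X$.
\item $\det\Sigma_S\ge\det(\Sigma_0)_S$ for every $S\subseteq[m]$.
\end{enumerate}
\end{theorem}

The Loewner condition implies (iii). Theorem \ref{thm:unimodal} therefore contains the normal inequality of \cite{EP91} and extends it to all unimodal elliptical distributions. Condition (iii) is much weaker, however. For an irreducible group it reads $\det\Sigma\ge\det\Sigma_0$, so one number ranks the two distributions on all $G$-decreasing sets at once.

To see why determinants appear, notice that a $G$-decreasing set meets every line parallel to a root in an interval centered on the mirror. Sliding the chords of a solid ellipsoid along these lines, toward the mirror, can only increase its overlap with the set. This operation is a shear, so it produces another ellipsoid of the same volume.

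With several irreducible components, shearing too far can push one of the minors in (iii) below its benchmark value. The shears must therefore be chosen with care. The proof shows that the sets $S$ for which (iii) is an equality form a lattice, and that they impose conditional independence relations. These relations leave an admissible shear or contraction available until the benchmark is reached.

\section{Arbitrary Elliptical Distributions}\label{sec:elliptical}

Without unimodality, no determinant condition can be enough. If $X$ is uniform on a sphere, the benchmark gives probability zero to the interior of its own ellipsoid. That interior is $G$-decreasing, so the competing ellipsoid must not enter it. For irreducible groups, this is the only obstruction.

\begin{theorem}\label{thm:elliptical}
Suppose $G$ is irreducible. The benchmark is more concentrated than $\Sigma$ under every spherical $X$ if and only if $\Sigma\ge\Sigma_0$.
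\end{theorem}

\subsection{A Quantitative Version}

Sufficiency follows from a sharper bound, which also covers some reducible cases. Say that $\Sigma$ is \emph{balanced} if, for every nonempty $S\subseteq[m]$,
\begin{equation}\label{eq:balanced}
\left(\frac{\det\Sigma_S}{\det(\Sigma_0)_S}\right)^{1/\dim V_S}\ \ge\ \left(\frac{\det\Sigma}{\det\Sigma_0}\right)^{1/p}.
\end{equation}
When $G$ is irreducible, every $\Sigma$ is balanced.

\begin{proposition}\label{prop:balanced}
Suppose $\Sigma\ge\Sigma_0$ and $\Sigma$ is balanced. Let $D=(\det\Sigma/\det\Sigma_0)^{1/2}$. For every spherical $X$ and every $G$-decreasing set $C$,
\begin{equation}\label{eq:bound}
P_\Sigma(C)\ \le\ \frac1D\left[P_{\Sigma_0}(C)+\int_1^{D^{1/p}}p\,r^{p-1}\,P_{r^2\Sigma_0}(C)\,dr\right]\ \le\ P_{\Sigma_0}(C).
\end{equation}
\end{proposition}

The weights in the middle expression sum to one. So the competing distribution is less concentrated than an explicit mixture of enlarged copies of the benchmark, and this mixture depends on $\Sigma$ only through its determinant.

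\subsection{Limits of the Argument}\label{sec:limits}

Normalize $\Sigma_0=I$. The proof of Proposition \ref{prop:balanced} shows along the way that a $G$-decreasing set occupies no larger a fraction of the solid region between the two surfaces than of the unit sphere. This intermediate claim can fail without balance.

For instance, let $G$ be the group of sign changes, let $p\ge2$, and let $\Sigma=\operatorname{diag}(\lambda^2,1,\dots,1)$ with $\lambda>1$. A thin cylinder around the first axis occupies, in the limit, $p$ times as large a fraction of the solid region as of the sphere. The concentration inequality itself still holds in this example, because the stretch is along a coordinate axis. I have neither a proof nor a counterexample for general unbalanced $\Sigma\ge\Sigma_0$ and non-unimodal $X$.

\section{Applications}\label{application}

\subsection{Dominating Independent Gaussian Magnitudes}

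\v{S}id\'ak's inequality \cite{Sid} uses independent variables to bound from below the probability that correlated Gaussian variables are all small. The group of sign changes gives a counterpart for the probability that they are all large. It also identifies exactly which independent variables can serve for the comparison.

\begin{corollary}\label{cor:coupling}
Let $Y\sim N(0,\Sigma)$ and $Z\sim N(0,I)$ in $\R^p$, and let $d_1,\dots,d_p>0$. The two vectors can be coupled so that $|Y_i|\ge\sqrt{d_i}\,|Z_i|$ for all $i$ almost surely if and only if
\[
\det\Sigma_S\ge\prod_{i\in S}d_i\qquad\text{for every }S\subseteq\{1,\dots,p\}.
\]
In that case, for all $a_1,\dots,a_p\ge0$,
\[
\Pr(|Y_i|>a_i\text{ for all }i)\ \ge\ \prod_{i=1}^p\Pr\bigl(\sqrt{d_i}\,|Z_i|>a_i\bigr).
\]
\end{corollary}

The largest admissible common value of the $d_i$ is thus $\min_{S\ne\emptyset}(\det\Sigma_S)^{1/|S|}$, whereas the Loewner order gives only the smallest eigenvalue of $\Sigma$. For ten standardized variables with common correlation $-0.1$, these two numbers are about $0.865$ and $0.1$.

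\subsection{Optimal Block Designs}

Consider a class of linear models for $k\ge2$ treatments, each with $N\ge k+1$ observations and with all treatment contrasts estimable. The error vector has the same spherical law in $\R^N$ under every design. For a design $\delta$, let $e_\delta$ be the least squares error of the centered treatment effects. It lies in the contrast space $V=\{y\in\R^k:\sum_iy_i=0\}$. Let $\Sigma_\delta$ be the inverse of the information matrix on $V$. A design is \emph{D-optimal} if it minimizes $\det\Sigma_\delta$ in the class.

\begin{corollary}\label{cor:design}
Suppose $\delta^*$ is D-optimal and $\Sigma_{\delta^*}$ is a multiple of the identity on $V$. Then $\delta^*$ maximizes $\Pr(e_\delta\in C)$ for every Borel set $C\subseteq V$ with Schur-concave indicator and every spherical error law.
\end{corollary}

Balanced incomplete block designs satisfy both hypotheses among connected designs with the same numbers of treatments and blocks and the same block size \cite{Kie}. The Loewner order cannot deliver this conclusion. All binary designs in such a class have information matrices with the same trace, so two distinct ones are never Loewner comparable.

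\section{Related Literature}\label{literature}

The line of work closest to this paper starts with the convolution theorem of Anderson \cite{And}. Mudholkar \cite{Mud} extended it to convex sets invariant under a group, Marshall and Olkin \cite{MO} to Schur-concave sets, and Eaton and Perlman \cite{EP77} to $G$-decreasing sets for reflection groups. These theorems yield the normal concentration inequalities of \cite{EP91}, because a normal vector with larger covariance is the original one plus noise. Outside the normal family, the inequality was known for centrally symmetric convex sets \cite{FJP} and, in the plane, for $G$-invariant convex sets and $G$-decreasing sets \cite{Per}. Perlman's planar result also allows some groups that are not generated by reflections, which I do not consider. To my knowledge, Theorem \ref{thm:elliptical} is new for $p\ge3$, and the characterization in Theorem \ref{thm:unimodal} is new even for normal distributions.

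Two recent papers weaken symmetry in other ways. Milman, Nakamura and Tsuji \cite[Lemma 1.13]{MNT} compare Gaussian measures of convex sets whose Gaussian barycenter is the origin. Fogarty \cite{Fog} compares Gaussian measures of convex sets above the median. Both results assume convexity, normality and the Loewner order. The present paper drops the first two assumptions and weakens the third in the unimodal case, at the price of requiring a reflection symmetry.

The tools used here are classical. The shear in Lemma \ref{lem:moves} is a partial Steiner symmetrization; see Klain \cite{Kla} for Steiner symmetrizations along finitely many directions. The lattice of tight sets of a submodular function is a standard device from polymatroid theory \cite{Edm}. When the $d_i$ are the successive conditional variances of $Y$, sufficiency in Corollary \ref{cor:coupling} reduces to the familiar argument of applying Anderson's inequality one coordinate at a time. That corollary also resembles the theorem of Lyons and Steif \cite{LS} on domination between stationary determinantal processes and product measures.

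\appendix
\numberwithin{equation}{section}
\section{Proofs of Results}

The matrix $\Sigma_0$ commutes with $G$. It therefore preserves each $V_j$, being symmetric and preserving the subspace $V_j^\perp$ fixed by $G_j$. By irreducibility, it is a scalar on each $V_j$. Consequently $\Sigma_0^{-1/2}$ commutes with $G$, and maps the class of $G$-decreasing sets onto itself. Replacing $\Sigma$ by $\Sigma_0^{-1/2}\Sigma\Sigma_0^{-1/2}$ divides $\det\Sigma_S$ by $\det(\Sigma_0)_S$. So I assume $\Sigma_0=I$ in the proofs of the two theorems and the proposition.

Write $|\cdot|$ for the volume of a set, $B$ for the closed unit ball, and
\[
E_\Sigma=\Sigma^{1/2}B=\{y:y^\top\Sigma^{-1}y\le1\},\qquad U_\Sigma(C)=\frac{|C\cap E_\Sigma|}{|E_\Sigma|}.
\]
For invertible $L$ we have $LE_\Sigma=E_{L\Sigma L^\top}$. Say that $\Sigma'$ \emph{improves} $\Sigma$ if $U_{\Sigma'}(C)\ge U_\Sigma(C)$ for every $G$-decreasing $C$. This relation is transitive. For fixed $\Sigma$, the set of improving matrices is closed in the positive definite cone, because $U_{\Sigma'}$ is continuous in $\Sigma'$ in total variation.

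If $C$ is $G$-decreasing, so is $rC$ for every $r>0$. The average of any orbit is the origin, by Assumption \ref{as:effective}. Hence $ty\preceq y$ for $t\in[0,1]$, and the indicator of $C$ is nonincreasing along every ray from the origin.

\subsection{Two Improving Moves}

It is convenient to describe matrices through an auxiliary vector $Y\sim N(0,\Sigma)$. For a root $\alpha$, write $y=u+z\alpha$ with $u\in\alpha^\perp$, and let $Y^\perp$ be the projection of $Y$ onto $\alpha^\perp$. Regression gives
\begin{equation}\label{eq:regression}
\langle Y,\alpha\rangle=\mu_\alpha(Y^\perp)+\xi,
\end{equation}
where $\mu_\alpha$ is a linear function on $\alpha^\perp$ and $\xi$ is independent of $Y^\perp$, with variance $v>0$.

\begin{lemma}\label{lem:moves}
Let $\Sigma$ be positive definite.
\begin{enumerate}[(a)]
\item For $j\in[m]$ and $t\in(0,1)$, let $L=t\Pi_{\{j\}}+(I-\Pi_{\{j\}})$. Then $L\Sigma L^\top$ improves $\Sigma$ and has strictly smaller trace. The minors $\det\Sigma_S$ with $j\notin S$ are unchanged.
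\item For a root $\alpha\in V_j$ and $s\in(0,1)$, let $L(u+z\alpha)=u+(z-s\mu_\alpha(u))\alpha$. Then $L\Sigma L^\top$ improves $\Sigma$, and has strictly smaller trace unless $\mu_\alpha=0$. The minor $\det\Sigma_S$ is unchanged if $j\notin S$. It is also unchanged if $j\in S$ and $\mu_\alpha(Y^\perp)$ is a function of the projection of $Y$ onto $V_S\cap\alpha^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The average of $gy$ over $g\in G_j$ is $y-\Pi_{\{j\}}y$. So $Ly$ is a convex combination of points in the orbit of $y$, and $y\in C$ implies $Ly\in C$. Since $L$ carries the uniform law on $E_\Sigma$ to the uniform law on $LE_\Sigma$, the matrix $L\Sigma L^\top$ improves $\Sigma$. The claims about the trace and the minors are immediate.

(b) By \eqref{eq:regression},
\[
y^\top\Sigma^{-1}y=u^\top\Cov(Y^\perp)^{-1}u+\frac{(z-\mu_\alpha(u))^2}{v}.
\]
Thus $E_\Sigma$ meets the line $u+\R\alpha$ in an interval centered at $z=\mu_\alpha(u)$, and $LE_\Sigma$ meets it in an interval of the same length centered at $z=(1-s)\mu_\alpha(u)$.

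If $|z'|\le|z|$, then $u+z'\alpha$ lies between $u+z\alpha$ and its mirror image. So a $G$-decreasing set $C$ meets the line in an interval centered at $z=0$, possibly empty or unbounded. The overlap of two intervals of given lengths is a nonincreasing function of the distance between their centers. Integrating over $u$ gives $|C\cap LE_\Sigma|\ge|C\cap E_\Sigma|$. As $\det L=1$, the matrix $L\Sigma L^\top$ improves $\Sigma$.

The vector $LY$ has the same projection onto $\alpha^\perp$ as $Y$, and its $\alpha$-coordinate is $(1-s)\mu_\alpha(Y^\perp)+\xi$. The trace therefore falls by $(1-(1-s)^2)\Var\mu_\alpha(Y^\perp)$, which is positive unless $\mu_\alpha=0$.

If $j\notin S$, then $V_S\subseteq\alpha^\perp$ and the minor is unchanged. If $j\in S$, let $W$ be the projection of $Y$ onto $V_S\cap\alpha^\perp$. By the Schur complement formula, the new minor equals
\[
\det\Cov(W)\cdot\Bigl[v+(1-s)^2\Var\bigl(\mu_\alpha(Y^\perp)\mid W\bigr)\Bigr].
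\]
This does not depend on $s$ when $\mu_\alpha(Y^\perp)$ is a function of $W$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:unimodal}}

\begin{proof}
\textbf{(i) implies (ii).} The standard normal vector is unimodal.

\medskip
\textbf{(ii) implies (iii).} For nonempty $S$, the set $C_\epsilon=\{y:|\Pi_Sy|\le\epsilon\}$ is convex and $G$-invariant, hence $G$-decreasing. Comparing the two marginal normal densities at the origin gives
\[
\lim_{\epsilon\downarrow0}\frac{P_\Sigma(C_\epsilon)}{P_I(C_\epsilon)}=(\det\Sigma_S)^{-1/2}.
\]
By (ii), this limit is at most one.

\medskip
\textbf{(iii) implies (i).} For $X=RU$, conditioning on $R=r>0$ gives probability $U_\Sigma(r^{-1}C)$, and the event $R=0$ contributes equally to both sides. It therefore suffices to show that $I$ improves $\Sigma$.

Let $\mathcal K$ be the set of positive definite matrices $\Gamma$ that improve $\Sigma$ and satisfy
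\[
\tr\Gamma\le\tr\Sigma,\qquad\det\Gamma_S\ge1\quad\text{for all }S\subseteq[m].
\]
This set contains $\Sigma$. The trace bound and the bound $\det\Gamma\ge1$ keep all eigenvalues in a compact subset of $(0,\infty)$, so $\mathcal K$ is compact. Choose $\Gamma\in\mathcal K$ with the smallest trace. I show that $\Gamma=I$.

Let $Y\sim N(0,\Gamma)$ and $Y_S=\Pi_SY$, and define $\mu_\alpha$ by \eqref{eq:regression} for this $Y$. Put $\varphi(S)=\log\det\Gamma_S\ge0$, and call $S$ \emph{tight} if $\varphi(S)=0$. The empty set is tight.

\medskip
\textbf{Step 1: Tight sets form a lattice.} For $S,T\subseteq[m]$, let $\Lambda$ be the conditional covariance matrix of $(Y_{S\setminus T},Y_{T\setminus S})$ given $Y_{S\cap T}$. Let $\Lambda_1$ and $\Lambda_2$ be its two diagonal blocks. The Schur complement formula gives
\[
\varphi(S)+\varphi(T)-\varphi(S\cup T)-\varphi(S\cap T)=\log\frac{\det\Lambda_1\det\Lambda_2}{\det\Lambda}.
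\]
By Fischer's inequality the right side is nonnegative, and it vanishes exactly when the off-diagonal block of $\Lambda$ is zero. If $S$ and $T$ are tight, the left side is also nonpositive. It follows that $S\cup T$ and $S\cap T$ are tight, and that
\begin{equation}\label{eq:ci}
Y_{S\setminus T}\text{ and }Y_{T\setminus S}\text{ are conditionally independent given }Y_{S\cap T}.
\end{equation}

\textbf{Step 2: The full set is tight.} Suppose some $j$ belongs to no tight set. Apply Lemma \ref{lem:moves}(a) with $t$ close to one. Minors not involving $j$ are unchanged, and those involving $j$ remain larger than one. The new matrix belongs to $\mathcal K$ and has smaller trace, a contradiction. So every $j$ belongs to a tight set, and $[m]$ is tight by Step 1.

\medskip
\textbf{Step 3: Some component admits free shears.} Let $J$ be the set of indices $j$ such that $\Gamma x=x$ for all $x\in V_j$. This set is tight. Suppose $J\ne[m]$. Choose a maximal proper tight set $T$ containing $J$, and pick $j\notin T$.

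Let $S$ be any tight set containing $j$. Then $S\cup T$ is tight and strictly larger than $T$, so $S\cup T=[m]$. Thus $T\setminus S=[m]\setminus S$. By \eqref{eq:ci}, the conditional law of $Y_{S\setminus T}$ given all other components depends only on $Y_{S\cap T}$.

Now take any root $\alpha\in V_j$, and note that $V_j\subseteq V_{S\setminus T}$. Condition further on the part of $Y_{S\setminus T}$ orthogonal to $\alpha$. The conditional mean of $\langle Y,\alpha\rangle$ given $Y^\perp$ then depends only on the projection of $Y$ onto $V_S\cap\alpha^\perp$.

By Lemma \ref{lem:moves}(b), the shear along $\alpha$ leaves every tight minor unchanged. For small $s$, the other minors remain larger than one. The sheared matrix therefore belongs to $\mathcal K$, and minimality of the trace forces $\mu_\alpha=0$.

\medskip
\textbf{Step 4: That component is already at the benchmark.} The equality $\mu_\alpha=0$ says that $\langle Y,\alpha\rangle$ is uncorrelated with $Y^\perp$. In other words, $\alpha$ is an eigenvector of $\Gamma$. This holds for every root in $V_j$. These roots span $V_j$, so $\Gamma$ preserves $V_j$. Moreover, $\Gamma$ commutes with the reflections that generate $G_j$. Each eigenspace of $\Gamma$ in $V_j$ is thus $G_j$-invariant, and by irreducibility $\Gamma$ acts on $V_j$ as a scalar $c$.

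Since $\Gamma$ is block diagonal with respect to $V_j\oplus V_j^\perp$, Step 2 gives
\[
0=\varphi([m])=\varphi(\{j\})+\varphi([m]\setminus\{j\}).
\]
Both terms are nonnegative, so $\varphi(\{j\})=0$ and $c=1$. This puts $j$ in $J\subseteq T$, contrary to its choice. Hence $J=[m]$ and $\Gamma=I$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:balanced}}

\begin{proof}
All terms in \eqref{eq:bound} are linear in the law of $X$, and the class of $G$-decreasing sets is closed under dilations. Conditioning on $|X|$ therefore reduces the claim to the case where $X$ has the uniform law $\sigma$ on the unit sphere.

Let $f$ be the indicator of $C$, let $E=E_\Sigma$, and define
\[
\rho(\theta)=\frac1{|\Sigma^{-1/2}\theta|},\qquad h(r)=\int f(r\theta)\,d\sigma(\theta)=P_{r^2I}(C).
\]
The function $\rho$ is the radial function of $E$. Since $\Sigma\ge I$, we have $E\supseteq B$ and $\rho\ge1$. Also $|E|=D|B|$, and $h$ is nonincreasing.

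\medskip
\textbf{Step 1: Splitting the surface measure.} Let $U$ be uniform on $B$. Then $\Sigma^{1/2}U$ is uniform on $E$, so by polar coordinates its direction has density $\rho^p/D$ with respect to $\sigma$. The vector $\Sigma^{1/2}U/|U|$ has law $P_\Sigma$, and it is the boundary point of $E$ in that direction. Hence
\[
D\,P_\Sigma(C)=\int\rho(\theta)^p\,f(\rho(\theta)\theta)\,d\sigma(\theta).
\]
Write $\rho^p=1+\int_1^\rho p\,r^{p-1}dr$. Since $f$ is nonincreasing along rays and $\rho\ge1$,
\begin{align}
D\,P_\Sigma(C)&\le\int f(\theta)\,d\sigma(\theta)+\int\!\!\int_1^{\rho(\theta)}p\,r^{p-1}f(r\theta)\,dr\,d\sigma(\theta)\notag\\
&=h(1)+\frac{|C\cap(E\setminus B)|}{|B|}.\label{eq:split}
\end{align}

\textbf{Step 2: Rounding the solid part.} Let $b=D^{1/p}\ge1$. Condition \eqref{eq:balanced} says that $\det\Sigma_S\ge\det(b^2I)_S$ for every $S$. Apply Theorem \ref{thm:unimodal} with benchmark $b^2I$ and with $X$ uniform on $B$. Since $|E|=|bB|$, it gives
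\[
|C\cap E|\le|C\cap bB|.
\]
Both $E$ and $bB$ contain $B$. Subtracting $|C\cap B|$ from the two sides yields
\[
\frac{|C\cap(E\setminus B)|}{|B|}\le\frac{|C\cap(bB\setminus B)|}{|B|}=\int_1^bp\,r^{p-1}h(r)\,dr.
\]
Together with \eqref{eq:split}, this is the first inequality in \eqref{eq:bound}. The second follows from $h(r)\le h(1)$ for $r\ge1$ and $\int_1^bp\,r^{p-1}dr=D-1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:elliptical}}

\begin{proof}
\textbf{If.} When $m=1$, condition \eqref{eq:balanced} concerns only $S=[m]$, where it is an equality. So Proposition \ref{prop:balanced} applies.

\medskip
\textbf{Only if.} Let $X$ be uniform on the unit sphere and let $C$ be the open unit ball. Then $C$ is $G$-decreasing and $P_I(C)=0$. If $\Sigma$ has an eigenvalue below one, then $|\Sigma^{1/2}\theta|<1$ on a nonempty open subset of the sphere, and $P_\Sigma(C)>0$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:coupling}}

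\begin{proof}
Let $G$ be the group of sign changes and let $\Sigma_0=\operatorname{diag}(d_1,\dots,d_p)$. The $G$-decreasing sets are the preimages, under $y\mapsto(|y_1|,\dots,|y_p|)$, of the coordinatewise decreasing Borel subsets of $[0,\infty)^p$. Statement (ii) of Theorem \ref{thm:unimodal} thus says that $(|Y_i|)_i$ stochastically dominates $(\sqrt{d_i}\,|Z_i|)_i$. By Strassen's theorem \cite{Str}, stochastic domination in the coordinatewise order is equivalent to the existence of an almost surely ordered coupling. Statement (iii) is the stated condition on minors. The product bound follows from the coupling and the independence of the $Z_i$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:design}}

\begin{proof}
Let $\varepsilon$ be the error vector and put $p=k-1$. Least squares gives $e_\delta=A_\delta\varepsilon$ for a linear map $A_\delta:\R^N\to V$ with $A_\delta A_\delta^\top=\Sigma_\delta$. The map $\Sigma_\delta^{-1/2}A_\delta$ has orthonormal rows. Hence $e_\delta$ has the law of $\Sigma_\delta^{1/2}X$, where $X$ consists of the first $p$ coordinates of $\varepsilon$.

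Given $|\varepsilon|=r>0$, the vector $X$ has density proportional to $(r^2-|x|^2)^{(N-p-2)/2}$ on the ball of radius $r$. This density is nonincreasing in $|x|$ because $N\ge p+2$, so $X$ is unimodal. Permutations act on $V$ as an irreducible reflection group, $\Sigma_{\delta^*}$ is invariant, and $\det\Sigma_\delta\ge\det\Sigma_{\delta^*}$. Theorem \ref{thm:unimodal} gives the result.
\end{proof}

\end{document}
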